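\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Si{\Sigma}
\def\Mb{\overline{\mathcal M}}
\def\wM{\widetilde M}
\def\cR{\mathcal R}
\def\cZ{\mathcal Z}
\def\dv{\mathrm{div}}
\def\ev{\mathrm{ev}}
\def\vir{\mathrm{vir}}
\def\Bl{\mathrm{Bl}}
\def\pf{\noindent{\it Proof:} }

\begin{document}

\title{Enumeration of Genus-Three Curves with a Fixed\\ Complex Structure on Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count genus-three curves of fixed general modulus through general points of a del Pezzo surface of degree at least two. This extends Zinger's formula for plane curves to curves with up to seven assigned points of arbitrary multiplicities. The formula has new terms, which come from double and triple $(-1)$-curves.
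\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $S$ be a complex del Pezzo surface and $\beta$ a curve class. Put $\deg\beta=c_1(S)\cdot\beta$ and $n=\deg\beta-4$. If $\Si$ is a general curve of genus three, only finitely many irreducible curves in $|\beta|$ have normalization $\Si$ and contain $n$ given general points. We write $n_{3,\beta}$ for their number. For a blowup of $\PP^2$, this counts the plane models of $\Si$ with assigned multiplicities at the blown-up points.

For $S=\PP^2$, the problem was solved in genus one by Ionel~\cite{I} and Pandharipande~\cite{P}, and in genera two and three by Zinger~\cite{Z2,Z3}; see also~\cite{KQR}. Biswas, Mukherjee and Thakre carried the first two of these results over to del Pezzo surfaces~\cite{BMT1,BMT2}. In genus three a new difficulty appears: $\Si$ can be a triple cover of a $(-1)$-curve while the rest of the curve still passes through all $n$ points.

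Let $n_\gamma$ be the number of rational curves of class $\gamma$ through $\deg\gamma-1$ general points. Let $RT_{3,\beta}$ be the fixed-domain Gromov--Witten invariant with $n$ point constraints at moving marked points. The former numbers are computed in~\cite{GoP}, and they determine the latter by the composition laws of~\cite{RT}. Define
$$V_k(\beta)=\Big[\bigsqcup_{\beta_1+\dots+\beta_k=\beta,\ \beta_i\ne0}
\Mb_{0,1}(S,\beta_1)\times_S\dots\times_S\Mb_{0,1}(S,\beta_k)\Big]\Big/\mathfrak S_k .$$
This stack has virtual dimension $n+6-2k$. It carries the cotangent line classes $\psi_1,\dots,\psi_k$, the classes $c_i=\ev^*c_i(S)$, and the pullback $h$ of the hyperplane class of $|\beta|$. We set
$$\langle\alpha\rangle_{k,\beta}=\int_{[V_k(\beta)]^\vir}\alpha\,h^j,$$
where $j$ is determined by the dimension. Since $h$ is the condition of passing through a point, these integrals are expressed by genus-zero descendant invariants, and hence by the numbers $n_\gamma$.

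\begin{thm}\label{main}
Let $S$ be any del Pezzo surface of degree at least three, or a general one of degree two. If $\deg\beta\ge8$, then
$$n_{3,\beta}=RT_{3,\beta}-CR_3(\beta)
+14\sum_E\Big(3\langle\psi\,\ev^*E\rangle_{1,\beta-2E}-3n_{\beta-2E}+4(\beta\cdot E+3)n_{\beta-3E}\Big),$$
where $E$ runs over the $(-1)$-curves of $S$ and
\begin{align*}
CR_3(\beta)={}&\big\langle528\psi^4+840c_1\psi^3+(336c_1^2+644c_2)\psi^2\big\rangle_{1,\beta}+216\langle1\rangle_{3,\beta}\\
&-\big\langle192(\psi_1^2+\psi_2^2)+120\psi_1\psi_2+336c_1(\psi_1+\psi_2)+168c_1^2+364c_2\big\rangle_{2,\beta}.
\end{align*}
\end{thm}

For $S=\PP^2$ the sum over $E$ is empty. Substituting $c_1=3a$ and $c_2=3a^2$ gives Theorem~1.1 of~\cite{Z3}, which our proof does not use.

The hypothesis on $\beta$ costs little. If $S$ is general and $\beta\cdot E\in\{0,1\}$, contracting $E$ does not change $n_{3,\beta}$. On general surfaces of degree at least three, the only nef class of arithmetic genus at least three that cannot be brought to degree at least eight in this way is $-2K$ on the cubic. We do not treat surfaces of degree one. We also do not obtain a formula in genus four or more, where the multiple covers that meet the constraints have images moving in positive-dimensional families.

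\subsection{Summary}

In Section~\ref{setting} we modify the space of stable maps by rescaling $S$ wherever $\Si$ would be contracted. A master space argument shows that $RT_{3,\beta}-CR_3(\beta)$ is the degree of a class $\cZ$ of dimension $n$ on $|\beta|$. In Section~\ref{rational} we show that $\cZ$ is a cycle with four kinds of components. In Section~\ref{mult} we find the multiplicities of the three degenerate kinds. The results are as follows, with $R$ an irreducible rational curve.

\begin{center}
\begin{tabular}{||l|c||}
\hline\hline
general member of the component& multiplicity in $\cZ$\\ \hline
irreducible, with normalization $\Si$& $1$\\
$R$, with a $(3,4)$-cusp& $0$\\
$2E+R$, with $R$ tangent to $E$& $-42$\\
$3E+R$& $28\,(E\cdot R)$\\
\hline\hline
\end{tabular}
\end{center}

Comparing with the Ruan--Tian invariant is the strategy of~\cite{I,Z2,Z3}. The degenerate targets are those of Kim, Kresch and Oh~\cite{KKO}. Our master space is a simple variant of those of Zhou~\cite{Zh} and Nesterov~\cite{N}. Reading off multiplicities from torus-invariant examples is an idea of Rim\'anyi~\cite{R}.

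\section{The Computational Setting}\label{setting}

In this section $S$ is any smooth projective rational surface and $\beta\ne0$. Throughout the paper, $\Si$ is a smooth plane quartic with $24$ distinct flexes and no automorphisms.

\subsection{Spaces of Maps}

For $p\in S$, let $P=\PP(T_pS\oplus\C)$ and let each $Y_i$ be the blowup of $P$ at the origin. Our targets $W$ are $S$ itself and the chains
$$\Bl_pS\cup Y_1\cup\dots\cup Y_l\cup P,\qquad l\ge0,$$
in which each line at infinity is glued to the preceding exceptional curve. The {\it end} of $W$ is $S$ in the first case and $P$ in the second. These targets form an open substack of the smooth Artin stack of Fulton--MacPherson degenerations~\cite{KKO}. The divisor of singular targets is cut out by a section $\epsilon$ of a line bundle $N$. Dilations of $P$ act on $N$ with weight one. Translations of $P$ and dilations of the $Y_i$ act trivially.

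A {\it map} to $W$ means a logarithmic map in the sense of Kim~\cite{K}, of class $\beta$ in $S$. Thus the preimage of the singular locus consists of nodes, each with equal contact orders on its two branches. We use two facts from~\cite{K}. The stack of such maps is finite over Li's stack of admissible maps~\cite{L}. It has a perfect obstruction theory, given by the cohomology of $f^*T_W^{\log}$, relative to the stack of logarithmic domains and targets. As usual, a map is stable if its automorphism group is finite.

We consider two kinds of domains, each with a {\it core} that is required to map to the end of $W$.
\begin{itemize}
\item[(1)] The curve $\Si$ with rational trees attached. The core is $\Si$.
\item[(2)] An unordered set of $k$ one-pointed genus-zero curves, each of nonzero class, whose marked points have the same image. The core is the set of marked points.
\end{itemize}
Let $M$ be the stack of stable maps of the first kind with $W=S$. Let $\wM$ be the stack of stable maps of the first kind, with any $W$, that are nonconstant on $\Si$. Let $K$ be the stack of genus-zero stable maps to $\Bl_pS$ relative to the exceptional curve $E_p$, of class $\beta-3E_p$ and with a single contact point; here $p$ varies. All three have virtual dimension $n$. Each of our stacks has a morphism $\dv$ to $|\beta|$ that takes the image cycle in $S$, and $RT_{3,\beta}$ is the degree of $\dv_*[M]^\vir$.

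For each kind of domain, the {\it master space} is the stack of pairs $(f,v)$ with finite automorphism group, where $v\in\PP(N\oplus\C)=N\cup\{\infty\}$, such that
\begin{equation}\label{stab}
v=0\ \Longrightarrow\ W=S,\qquad\quad v=\infty\ \Longrightarrow\ f\hbox{ is nonconstant on the core}.
\end{equation}
It is open in a $\PP^1$-bundle over the stack of maps, so it inherits a perfect obstruction theory.

\begin{lmm}\label{proper}
The master spaces are proper.
\end{lmm}

\pf An automorphism of the end that preserves $v$ and the restriction of $f$ to the core is trivial. So stability is equivalent to that of~\cite{L}, and boundedness follows as there. We check the valuative criterion, allowing finite base change.

Suppose the generic target is $S$, and put $r=\epsilon/v$. Let $b$ be the image of a general point of the core. Define the size $\sigma$ of the core as follows. It is $0$ if the core is contracted, and $1$ if the limit of the core in $S$ is not contracted. Otherwise it is chosen so that $(f-b)/\sigma$, in local coordinates, has a nonconstant limit on the core.

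The end of any limiting target is obtained by dividing the coordinates centered at $b$ by some $\rho$ with $|\sigma|\le|\rho|\le1$. The case $|\rho|=1$ means that the target remains $S$. In a local frame of $N$ we have $\epsilon=\rho$. Hence $v$ tends to $0$ if $|\rho|<|r|$, and to $\infty$ if $|\rho|>|r|$. Therefore \eqref{stab} holds in the limit exactly when
$$|\rho|=\min\big(1,\max(|r|,|\sigma|)\big),$$
and this number is nonzero by~\eqref{stab}.

If the generic target is singular, use affine coordinates on $P$. When $v\ne\infty$, normalize them by $v$ and put $r=1$; otherwise put $r=0$. The same argument gives $|\rho|=\max(|r|,|\sigma|)$.

In both cases the end is uniquely determined. The rest of the limit exists and is unique by the properness of the stacks of stable maps to degenerations and of relative stable maps~\cite{L}. \hfill$\square$

\subsection{Vertex Terms}

Let $c_1=t_1+t_2$ and $c_2=t_1t_2$. Define $P_3=216$ and
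\begin{align*}
P_1(x)&=528x^4-840c_1x^3+(336c_1^2+644c_2)x^2-(24c_1^3+432c_1c_2)x+28c_2(c_1^2+4c_2),\\
P_2(x_1,x_2)&=-192(x_1^2+x_2^2)-120x_1x_2+336c_1(x_1+x_2)-168c_1^2-364c_2.
\end{align*}
On $V_k(\beta)$ we substitute $x_i=-\psi_i$. Since $\dim S=2$, we have $CR_3(\beta)=\sum_k\langle P_k\rangle_{k,\beta}$.

Let $\Si[m]$ be the fiber of $\Mb_{3,m}\to\Mb_3$ over $\Si$, and put
$$D(x_1,\dots,x_m)=\int_{\Si[m]}\frac{c_2^3}{\prod_j(x_j-\psi_j)}
-\sum_{k\le3}\ \sum_{I_1\sqcup\dots\sqcup I_k}\int_{\prod_i\Mb_{0,|I_i|+1}}
\frac{P_k(-\psi'_1,\dots,-\psi'_k)}{\prod_j(x_j-\psi_j)}.$$
The inner sum is over unordered partitions of $\{1,\dots,m\}$ into nonempty sets, and $\psi_i'$ belongs to the extra marked point. If $I_i=\{j\}$, the corresponding factors of the space and of the denominator are omitted, and $-\psi_i'=x_j$. The function $D$ is homogeneous in the $t_i$ and $x_j$, and symmetric in each of these two sets of variables.

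\begin{lmm}\label{vertex}
If $(t_1,t_2)=(1,s)$, then $D(1)=D(\frac12)=D(1,1)=D(1,s)=0$, and
\begin{gather*}
D(\tfrac13)=\tfrac{16}{27}(3s-1)(3s-2)(3s-4),\\
D(\tfrac12,1)=4(s-1)(2s-1)(8s-9),\qquad D(1,1,1)=168(s-1)^3.
\end{gather*}
\end{lmm}

\pf Put $z_j=1/x_j$. The string and dilaton equations give
\begin{align*}
D(x_1)={}&4c_2^3z_1^2-P_1(x_1),\\
D(x_1,x_2)={}&z_1z_2\big(c_2^3(4z_1^2+20z_1z_2+4z_2^2)-P_1(0)\big)-P_2(x_1,x_2),\\
D(x_1,x_2,x_3)={}&z_1z_2z_3\Big(c_2^3\big(4\sum_i z_i^3+24\sum_{i\ne j}z_i^2z_j+120z_1z_2z_3\big)\\
&\qquad\qquad-P_1(0)\sum_i z_i+P_1'(0)-\sum_i x_iP_2(0,x_i)\Big)-216.
\end{align*}
The claims follow by substituting
\begin{gather*}
P_1(0)=28s+168s^2+28s^3,\qquad P_1'(0)=-24-504s-504s^2-24s^3,\\
P_1(1)=4s^3,\qquad P_1(\tfrac12)=16s^3,\qquad P_1(\tfrac13)=\tfrac{128}{27}-\tfrac{224}9s+\tfrac{112}3s^2+20s^3,\\
P_2(1,1)=-28s-168s^2,\qquad P_2(1,s)=-24-148s-24s^2,\\
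P_2(\tfrac12,1)=36-196s-168s^2,\qquad P_2(0,1)=-24-364s-168s^2.\qquad\square
\end{gather*}

\subsection{Comparison of Virtual Classes}

\begin{prp}\label{compare}
There is a rational number $\varrho$, independent of $S$ and $\beta$, such that
\begin{equation}\label{wall}
\dv_*[M]^\vir-\sum_{k=1}^3\dv_*\big(P_k\cap[V_k(\beta)]^\vir\big)=\cZ,
\qquad\hbox{where}\quad \cZ=\dv_*\big([\wM]^\vir+\varrho[K]^\vir\big).
\end{equation}
The identity holds equivariantly for any torus acting on $S$. It also holds after restricting all the stacks by a condition on the induced maps to $S$ that is open, closed, and independent of the kind of core.
\end{prp}

\pf (1) Let $\C^*$ act on the master spaces by scaling $v$, with equivariant parameter $\lambda$. We apply virtual localization~\cite{GP}; for expanded targets see~\cite{GV,MR}. The fixed locus $v=0$ is $M$ or $V_k(\beta)$. The fixed locus $v=\infty$ is $\wM$ or empty. Their normal bundles are line bundles of opposite weights.

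At every other fixed point, $W$ is singular and the core maps to a point $0\in P$. Each component in $P$ is either contracted to $0$, or covers a line through $0$ by $z\mapsto z^a$. Let $a_1,\dots,a_m$ be the degrees of the covers that meet the core or the contracted subcurve containing it, and put $e=\sum a_j$. Let $t_1,t_2$ be the equivariant Chern roots of $T_0P$. Let $x_j$ be the class of the tangent line to the $j$-th cover at its point over $0$. Then
\begin{equation}\label{rel}
(a_jx_j-t_1)(a_jx_j-t_2)=0,
\end{equation}
and $t_1$, $t_2$ and $a_jx_j$ all have scalar part $\lambda$.

\smallskip\noindent
(2) Once the $m$ covers are labeled, the fixed locus is a product. One factor is the moduli space of the contracted subcurve containing the core. The other parametrizes the remaining data and is the same for every kind of core.

The contracted subcurve lies in the smooth locus of $W$. By the normalization sequence, the inverse Euler class of the virtual normal bundle depends on it in only two ways. Each of its attaching nodes gives a factor $(x_j-\psi_j)^{-1}$. If the core is $\Si$, the space $H^1(\mathcal O_\Si)\otimes T_0P$ gives a factor $c_2^3$.

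On the master spaces of the second kind, we integrate $P_k$, evaluated on the tangent lines at the marked points and on the tangent space of $W$ at their image. Take the coefficient of $\lambda^{-1}$ in each localization formula and subtract. The difference between the left-hand side of~\eqref{wall} and $\dv_*[\wM]^\vir$ becomes a sum over the remaining data. Each term contains the factor $D(x_1,\dots,x_m)$.

\smallskip\noindent
(3) Suppose $e\le2$. By Lemma~\ref{vertex}, $D$ vanishes whenever $a_jx_j\in\{t_1,t_2\}$ for all $j$. The relations~\eqref{rel} generate a radical ideal, so $D=0$ on the fixed locus.

\smallskip\noindent
(4) Suppose $e\ge3$. Let the rest of the curve in $P$ have $u$ connected components, of total degree $e'\ge u$. After integration over the moduli of contracted subcurves, the term is a cohomology class capped with the virtual class of a space of relative maps to $\Bl_pS$. The dual graph is a tree, so the number of contact points of these maps exceeds the number of their connected components by $u$. With $p$ varying, their virtual dimension is therefore
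$$2+\deg\beta-2(e+e')+u=n+6-2e-2e'+u.$$
The term has dimension $n$, so it vanishes unless $e=3$ and $e'=0$. In that case only the scalar part of the integrand matters, and it is determined by the weights. By Lemma~\ref{vertex} with $s=1$, it is zero for the partitions $(2,1)$ and $(1,1,1)$. The partition $(3)$ gives a universal multiple of $[K]^\vir$.

Every step is equivariant and can be carried out on open and closed substacks. \hfill$\square$

\begin{crl}\label{local}
Let $\C^*$ act on $S$ with isolated fixed points and fix $\Delta\in|\beta|$. Suppose that near $\Delta$ the set $\dv(\wM\sqcup K)$ is a smooth $n$-fold $\cR$, with no zero weight on its normal space at $\Delta$. Then the multiplicity of $\cR$ in $\cZ$ is
$$\sum\frac{1}{|\mathrm{Aut}|}\,c_2^{m-1}\,D(x_1,\dots,x_m)\,w .$$
The sum is over fixed points $p\in S$ and collections of $m$ fixed one-pointed genus-zero stable maps with total image $\Delta$, whose marked points lie on nonconstant components and map to $p$. The $t_i$ are the weights of $T_pS$, the $x_j$ are the tangent weights at the marked points, and $\mathrm{Aut}$ permutes equal maps. The factor $w$ is the localization contribution of the collection to the product of the spaces $\Mb_{0,1}$, cut by an invariant linear subspace $\Lambda\subset|\beta|$ complementary to $\cR$ at $\Delta$.
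\end{crl}

\pf Restrict~\eqref{wall} to $\Lambda$ and localize at its isolated fixed point $\Delta$. The right-hand side gives the multiplicity. On the left-hand side, the contracted cores combine into $D$ as in step (2) above, and matching the $m$ evaluation maps gives $c_2^{m-1}$. \hfill$\square$

\section{Rational Curves with Singularities}\label{rational}

In this section $S$ and $\beta$ are as in Theorem~\ref{main}, so $n\ge4$. The curves of degree one on $S$ are the $(-1)$-curves. No two of them are tangent: they meet at most once, unless $K_S^2=2$ and they lie over a bitangent of the branch quartic, which is general. We may assume that $\Si$ has no nonconstant map of degree at most $\deg\beta$ to a curve of genus one or two.

\subsection{Dimension Estimates}

Consider an irreducible family of rational curves of degree $d$. The normal sheaf of the normalization of a general member, modulo torsion, is a line bundle $N'$ of degree $d-2-\kappa$, where $\kappa$ is the total ramification. The tangent space of the family injects into $H^0(N')$; see~\cite{AC,CH}. We call $d-1$ minus the dimension of the family its {\it codimension}.

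Along a branch $(x,y)=(z^a,O(z^b))$ with $b\ge a$, a tangent vector to the family gives the section $\dot y-(dy/dx)\dot x$. This yields two rules.
\begin{itemize}
\item If every member has a branch of multiplicity $a$ at a fixed point, the sections vanish there to order at least $a$. If the branch also has contact $b$ with a fixed smooth germ, they vanish to order at least $b$.
\item If every member has a branch tangent to a fixed curve, the sections vanish at that branch.
\end{itemize}

\begin{lmm}\label{dims}
The following conditions on a rational curve of degree $d$ have at least the stated codimension.
\begin{itemize}
\item[(a)] Having a singular branch: $1$.
\item[(b)] For $d\ge2$, passing through a fixed point, or being tangent to a fixed curve: $1$.
\item[(c)] For $d\ge3$, having a branch at a fixed point that is singular or has a fixed tangent: $2$.
\item[(d)] Having a branch of multiplicity at least three: $3$.
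\end{itemize}
\end{lmm}

\pf Parts (a)--(c) follow from the two rules. In (d), fixing the singular point bounds the dimension by $2+\max(d-6,0)$, which suffices if $d\ge6$.

Let $d\le5$. The curve $R$ has arithmetic genus at least three, so $R^2\ge d+4$. By the Hodge index theorem $K_S^2=2$, and either $d=5$ or $R\in|-2K_S|$.

If $d=5$, then $R+2K_S$ has degree one and so is not nef. Thus $R\cdot E\le1$ for some $(-1)$-curve $E$. Contract $E$ to a general point of a cubic surface. By what was just shown, the image of $R$ cannot have degree five. So it has degree six, lies in a family of dimension at most two, and passes through the general point. This leaves dimension at most one.

Finally, write $S$ as $w^2=F$. An irreducible member of $|-2K_S|$ with a triple point has an equation $w=Q$, and is isomorphic to the plane quartic $F=Q^2$. Quartics with a triple branch have codimension six, and $(F,Q)\mapsto F-Q^2$ is smooth. So for general $F$ there are finitely many such $Q$. \hfill$\square$

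\subsection{The Components of $\cZ$}

\begin{lmm}\label{branches}
Consider a point of $K$, or a point of $\wM$ with singular target, centered at $p$. Let $C_p$ be the connected component of the preimage of $p$ that contains the contact point or $\Si$. Let $a_1,\dots,a_m$ be the multiplicities at $p$ of the branches of the map to $S$ that meet $C_p$. These branches lie on distinct components of the domain. Either $\sum a_j\ge4$, or $\sum a_j=3$ and they have a common tangent.
\end{lmm}

\pf The first claim holds because the dual graph is a tree. A curve in $Y_i$ meets the line at infinity at least as often as the exceptional curve, with equality only for fibers of the ruling. A nonconstant map $\Si\to P$ has degree at least three, and if the degree is three it covers a line. Hence $\sum a_j\ge3$. If equality holds, the connected curve $C_p$ lies over a single tangent direction at $p$. \hfill$\square$

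\medskip
This lemma holds for any smooth surface.

\begin{prp}\label{support}
The set $\dv(\wM\sqcup K)$ has dimension at most $n$. A general member of an $n$-dimensional component is one of the following.
\begin{itemize}
\item[(0)] An irreducible curve with normalization $\Si$. Such a component has multiplicity one in $\cZ$.
\item[(I)] An irreducible rational curve with a $(3,4)$-cusp and no other branch at that point.
\item[(II)] A curve $2E+R$, with $R$ rational, immersed, and simply tangent to $E$ at a smooth point of $R$. All its other branches are transverse to the $(-1)$-curves.
\item[(III)] A curve $3E+R$, with $R$ rational, immersed, and transverse to $E$.
\end{itemize}
\end{prp}

\pf (1) Consider a component of the space of birational genus-three maps of class $\beta_0$ that dominates $\mathcal M_3$. Its dimension is at least six, so at a general point $N'$ is nonspecial. The dimension is thus at most $\deg\beta_0+2-\kappa$. It is also at least $\deg\beta_0+2$. Hence the general map is an unobstructed immersion. By generic smoothness, the maps from $\Si$ form a generically reduced family of dimension $\deg\beta_0-4$. Rational curves of degree $d$ move in dimension at most $d-1$. So images with additional components move in dimension less than $n$. This gives~(0).

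In all other cases the image is $\Delta=\sum_{i=1}^rk_iR_i$, with $R_i$ rational of degree $d_i$. Either $\Si$ covers some $R_i$, and then $k_i\ge3$, or Lemma~\ref{branches} applies. Suppose $\Delta$ is general in a family of dimension $\sum(d_i-1)-\delta\ge n$. Then
\begin{equation}\label{defect}
\delta+r+\sum(k_i-1)d_i\le4 .
\end{equation}
We bound $\delta$ from below by choosing the components one after another.

\smallskip\noindent
(2) Suppose $\Delta$ is reduced. The branches of Lemma~\ref{branches} lie on distinct curves $R_1,\dots,R_m$. Order them so that $a_1\ge\dots\ge a_m$.

If $a_1\ge3$, then $r=1$ by Lemma~\ref{dims}(d). Let $b>a_1$ be the contact of the branch with a smooth germ tangent to it, and let $u$ be the number of other branches at $p$. Fixing $p$ and the tangent leaves dimension at least $n-3>0$. Hence $n-3\le n+4-a_1-b-u$. So $(a_1,b,u)=(3,4,0)$ and the dimension is $n$. This is~(I).

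If $a_1=2$, then $r\in\{2,3\}$. Let $r=2$, so that $\delta\le2$. The second branch is singular or tangent to the first. If $d_2\ge3$, then (a) and (c) give $\delta\ge3$. If $d_2\le2$, then $d_1\ge6$. In this case, if $a_2=2$ we exchange the two curves. If $a_2=1$, fixing $R_2$ and $p\in R_2$ leaves dimension at most $d_1-5$ for $R_1$, so again $\delta\ge3$.

Let $a_1=2$ and $r=3$, so that $\delta\le1$. By (a) and (b), the curves $R_2,\dots,R_m$ are $(-1)$-curves. A singular curve of degree two is anticanonical and meets $R_2$ only once, so $d_1\ge3$. If $m=3$, then (c) gives $\delta\ge2$. If $m=2$, the singular branch is tangent to $R_2$, and the second rule gives $\delta\ge2$.

If $a_1=1$ and $r=3$, the three curves have a common tangent and one has degree at least three. Then (c) contradicts~\eqref{defect}. If $a_1=1$ and $r=4$, then $\delta=0$. By (b), no two of the curves are tangent and the four are not concurrent. This contradicts Lemma~\ref{branches}.

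\smallskip\noindent
(3) Suppose $\Delta$ is not reduced. By~\eqref{defect} and $\deg\beta\ge8$, either $\Delta=2E+R$ and $\delta\le1$, or $\delta=0$ and $\Delta$ is one of
$$3E+R,\qquad 2E+R+R',\qquad 2F+R\quad(\deg F=2).$$
If $\delta=0$, the components are immersed, no two are tangent, and no three are concurrent. Lemma~\ref{branches} then excludes the last two shapes, leaving~(III).

For $2E+R$, Lemmas~\ref{branches} and~\ref{dims}(d) show that $p\in E$ and that a branch of $R$ has contact $b\ge2$ with $E$ at $p$. Let $u$ count the other branches that pass through $p$ or are tangent to a $(-1)$-curve. Fixing $p$ gives $n-1\le n+1-\kappa-b-u$. Hence $b=2$, $\kappa=u=0$, and the dimension is $n$. This is~(II). \hfill$\square$

\medskip
The degree of each of these components is the number of its members through $n$ general points.

\begin{lmm}\label{tangent}
The number of rational curves of class $\beta-2E$ that are tangent to $E$ and pass through $n$ general points is
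$$\tau_E=\langle\psi\,\ev^*E\rangle_{1,\beta-2E}-n_{\beta-2E}+2(\beta\cdot E+3)n_{\beta-3E}.$$
\end{lmm}

\pf The stable maps through the points form a one-parameter family of reduced curves with smooth total space. On it, $\ev^*E=B+\sum E_i$. Here the $E_i$ are the $(\beta\cdot E+3)n_{\beta-3E}$ fiber components that map onto $E$. The curve $B$ is smooth, avoids the nodes of the fibers, and is simply ramified over the base at the tangencies. So $\tau_E=B\cdot(B+\psi)$. Now use $E_i^2=\psi\cdot E_i=\ev^*E\cdot E_i=-1$ and $(\ev^*E)^2=-n_{\beta-2E}$. \hfill$\square$

\section{Computation of the Multiplicities}\label{mult}

\subsection{Cuspidal Curves}

\begin{lmm}\label{typeI}
Components of type (I) have multiplicity zero.
\end{lmm}

\pf (1) Over a curve of type (I), the stack $\wM$ has $24$ points. The target is $\Bl_pS\cup P$, and $\Si$ covers a line in $P$ with a triple pole at a flex.

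Deform such a map over an Artin ring. The node has an equation $z\zeta=t$, where $\zeta$ is a coordinate on $\Si$ centered at a point $y$ near the flex. The affine coordinates on $P$ give a $\C^2$-valued function $U$ on $\Si-y$. Near the node,
$$U=\zeta^{-3}\big(w_3+w_4z+O(z^2,\zeta)\big).$$
The vectors $w_3,w_4$ are independent, since the cusp has type $(3,4)$.

Let $\omega=(\alpha\zeta^2+\zeta^3+\cdots)\,d\zeta$ be the holomorphic form vanishing twice at $y$. Since the flex is simple, $\alpha$ is a local equation for it. The residue theorem applied to $U\omega$ gives
$$\alpha w_3+t\big(w_4+O(t)\big)=0,$$
so $\alpha=t=0$. The rational component therefore deforms within $K$, and it determines $U$ up to automorphisms of $P$.

Thus $\wM$ is locally $24$ copies of $K$, and both have the expected dimension. Near the curve, $\cZ=(24+\varrho)\,\dv_*[K]$.

\smallskip\noindent
(2) Apply Corollary~\ref{local} to the plane quartic $y^3=x^4$, with weights $(3,4)$. Here $\cR$ is the smooth eightfold of quartics with a $(3,4)$-cusp. The only direction of weight zero rescales the term $x^4$ and is tangent to $\cR$. The smooth point at infinity contributes a multiple of $D(1)$. The cusp contributes a multiple of $D(\frac13)$ at $s=\frac43$. Both vanish by Lemma~\ref{vertex}, so $24+\varrho=0$. \hfill$\square$

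\subsection{Double $(-1)$-Curves}

We will use the following observation. Let $\hat S\to S$ be the blowup of a point $q$. Let $f$ be a map whose target is not degenerate over $q$, and whose preimage of $q$ consists of $k$ points where $f$ is an immersion.
\begin{itemize}
\item[$(*)$] Near the lift of $f$, the stack of maps for $\hat S$ is the locus where each of the $k$ branches still passes through $q$. Its virtual class is the Gysin pullback by these $k$ conditions.
\end{itemize}
Indeed, these are exactly the deformations that lift, and the cokernel of $f^*T\hat S\to f^*TS$ is the sum of the $k$ normal lines.

\begin{lmm}\label{typeII}
Components of type (II) have multiplicity $-42$.
\end{lmm}

\pf (1) We first define the multiplicity in a more flexible setting. A {\it model} consists of a smooth projective rational surface $X$ and a map $\nu:\PP^1\to X$ of anticanonical degree $d\ge4$, birational onto its image. We require $\nu$ to have an ordinary cusp at $0$ and to be an immersion elsewhere. Other branches may pass through $o=\nu(0)$.

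The bundle $N'(-2\cdot0)$ has degree $d-5$. So the deformations of $\nu$ with a cusp at $o$ form a smooth space $\cR$ of dimension $d-4$. Requiring $k\le d-4$ further branches to keep passing through given points cuts $\cR$ transversally.

Let $X^+$ be the non-separated surface obtained by gluing $X$ and $\Bl_oX$ along $X-o$, and let $E$ be the exceptional curve. Lift $\nu$ so that the branch at $0$ goes to $\Bl_oX$ and all other branches stay in $X$. Consider maps as in $\wM$ and $K$, with degenerations centered on $E$, which consist of a member of $\cR$ and a subcurve of class $2E$ attached at $0$.

This set of maps is closed under small deformations. To see this, note that near the attached subcurve the image of a deformation is the total transform of a deformation of the cusp. The cusp has $\delta$-invariant one, so $\Si$ cannot map birationally. It cannot doubly cover $E$, since it is not hyperelliptic. So Lemma~\ref{branches} applies, and it forces the cusp to persist at $o$.

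These maps therefore carry virtual classes of dimension $d-4$, and their supports are proper over $\cR$. Combining the classes as in~\eqref{wall} and pushing forward gives $\mu(X,\nu)[\cR]$, for some number $\mu(X,\nu)$.

\smallskip\noindent
(2) Given $2E+R$ of type (II), contract $E$ to obtain a model. By Lemma~\ref{branches}, every point of $\wM\sqcup K$ over $2E+R$ has both sheets over $E$ attached at the tangency. By $(*)$, applied to the other branches through $o$, the required multiplicity is $\mu(X,\nu)$.

By $(*)$ again, models related by a blowup away from $o$ have the same $\mu$. The $(-1)$-curves of $X$ miss $o$ and are transverse to $\nu$. So we may assume that $X=\PP^2$; if $X$ is a quadric, we first blow up a general point.

Plane models of a given degree $l\ge3$ form an irreducible family, so $\mu$ depends only on $l$. A general quadratic transformation with $j\le3$ base points on the curve replaces $l$ by $2l-j$. Hence $\mu$ does not depend on $l$ either.

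\smallskip\noindent
(3) Apply Corollary~\ref{local} to the total transform $2E+R$ of the cubic $y^2=x^3$ in $\Bl_o\PP^2$, with weights $(2,3)$. As before, the only direction of weight zero is tangent to $\cR$.

By Lemma~\ref{vertex}, only collections of total multiplicity at least three contribute. They occur at the point of tangency $p$, where $(t_1,t_2)=(1,2)$ and both curves have tangent weight $1$. There are two of them: $R$ with two copies of $E$, and $R$ with a double cover of $E$. The factors of $w$ are as follows.
\begin{itemize}
\item A copy of $E$ gives $1$.
\item The curve $R$ gives $\frac12$. Indeed, the normal space to $\cR$ in $\Mb_{0,1}$ is $N_E\oplus\mathrm{Hom}(T_pR,N_E)$, with weights $2$ and $1$.
\item For the double cover, $H^1(f^*N_E)$ has weight $\frac52$, and $H^0(f^*TE)$ has nonzero weights $\pm1,\pm\frac12$. The moving infinitesimal automorphism has weight $-\frac12$. With the deck transformation, this gives $\frac12\cdot\frac52\cdot4\cdot(-\frac12)=-\frac52$.
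\end{itemize}
At $s=2$ we have $D(1,1,1)=168$ and $D(\frac12,1)=84$. Therefore
$$\mu=\tfrac12\cdot2^2\cdot168\cdot\tfrac12+2\cdot84\cdot\big(-\tfrac52\big)\cdot\tfrac12=-42.\qquad\square$$

\subsection{Triple $(-1)$-Curves}

\begin{lmm}\label{typeIII}
Components of type (III) have multiplicity $28(\beta\cdot E+3)$.
\end{lmm}

\pf (1) Consider a point of $\wM\sqcup K$ over a general curve $3E+R$. Either $\Si$ triply covers $E$ or Lemma~\ref{branches} applies. In both cases, all three sheets over $E$ lie in one subcurve attached to $R$. It is attached at one of the $\beta\cdot E+3$ points of the normalization of $R$ over $E$. We show that each such point $q$ contributes $28$.

Impose $n$ general points of $R$ and blow them up. By $(*)$ we may assume that $n=0$ and that $R$ has normal bundle $\mathcal O(-1)$. The immersion $E\cup_q\PP^1\to S$ extends to a local biholomorphism from a germ of a surface. In this germ, the two components $E$ and $E'$ are $(-1)$-curves meeting once. Contracting $E'$ turns $E$ into a rational curve of square zero, whose neighborhood is a product. So the germ is unique: it is the neighborhood of a singular fiber of a conic bundle.

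The only connected divisor of class $3E+E'$ in the germ is $3E+E'$ itself. Hence the maps that lift to the germ form open and closed substacks of $M$ and of the $V_k(\beta)$. By Proposition~\ref{compare}, the contribution of $q$ is the degree of the left-hand side of~\eqref{wall} on these substacks, and this depends only on the germ.

It remains to compute $RT_{3,\beta}-CR_3(\beta)$ for $\beta=3E+E'$ on the del Pezzo surface of degree seven. Put $F=E+E'$. Let $B$ and $B'$ be the toric sections meeting $E$ and $E'$, respectively.

\smallskip\noindent
(2) By the composition laws, the series of the numbers $RT_{3,\beta}$ without constraints is the trace of the square of the quantum Euler class. This class is nilpotent on each non-reduced local factor of the quantum ring. On a reduced factor with idempotent $\iota$, it equals $1/\!\int\iota$; see~\cite{A}.

Only fiber classes matter here. Let $Q,Q'$ be the Novikov variables of $E,E'$. For divisors $A$ and $A'$,
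\begin{gather*}
A*A'=AA'+Q(A\!\cdot\!E)(A'\!\cdot\!E)E+Q'(A\!\cdot\!E')(A'\!\cdot\!E')E'+QQ'(A\!\cdot\!F)(A'\!\cdot\!F),\\
A*\mathrm{pt}=QQ'(A\!\cdot\!F)F.
\end{gather*}
The element $\eta=E*E$ satisfies $A*\eta=-(Q\,A\!\cdot\!E+Q'A\!\cdot\!E')\eta$. So it spans a reduced factor, with $\iota=\eta/(Q-Q')^2$ and $\int\iota=-(Q-Q')^{-2}$. The complementary factor is free of rank two over $\C[F]/(F^2)$, so it has no reduced factor. The trace is therefore $(Q-Q')^4$, and $RT_{3,\beta}=-4$.

\smallskip\noindent
(3) Givental's theorem for toric Fano varieties~\cite{G} states that
$$\sum_kz^{-k-2}\,\ev_*\big(\psi^k\cap[\Mb_{0,1}(S,\gamma)]^\vir\big)
=\prod_A\frac{\prod_{j\le0}(A+jz)}{\prod_{j\le A\cdot\gamma}(A+jz)},$$
where $A$ runs over the toric divisors. The terms that we need are listed below. The pushforwards of lower powers of $\psi$ vanish.
\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c|c||}
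\hline\hline
$\gamma$&$E$&$E'$&$F$&$2E$&$3E$&$2E+E'$&$3E+E'$\\ \hline
$k$&0&0&0&1&2&2&3\\
$\ev_*\psi^k$&$E$&$E'$&$1$&$-E/4$&$E/18$&$E/2$&$-E/12$\\
$\ev_*\psi^{k+1}$&&&$-B-B'$&$\mathrm{pt}/2$&&&$7\,\mathrm{pt}/36$\\
\hline\hline
\end{tabular}
\end{center}
Thus $\langle P_1\rangle=528\cdot\frac7{36}-\frac{840}{12}=\frac{98}3$. The splittings $(3E,E')$, $(2E+E',E)$ and $(2E,F)$ give
$$\langle P_2\rangle=-\tfrac{32}3+96-(96+30-84)=\tfrac{130}3.$$
The splitting $(E,E,F)$ gives $\langle P_3\rangle=216\cdot(-\frac12)=-108$. Hence $CR_3(\beta)=-32$, and the contribution of $q$ is $-4+32=28$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem~\ref{main}:} Take degrees in~\eqref{wall}. By Proposition~\ref{support} and Lemmas~\ref{typeI}--\ref{typeIII},
$$RT_{3,\beta}-CR_3(\beta)=n_{3,\beta}+\sum_E\big(28(\beta\cdot E+3)n_{\beta-3E}-42\tau_E\big).$$
Substituting Lemma~\ref{tangent} gives the theorem. \hfill$\square$

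\medskip
\noindent{\it Remark:} The constants can be checked on a general cubic surface, by summing over all classes of degree four. None of these contains a curve of genus three. The mirror theorem for the cubic gives $\sum RT_{3,\beta}=59049$ and $\sum CR_3(\beta)=52812$. The degenerate curves are $54$ of type (II), $270$ of type (III), $135$ curves $2E+2E'$, and $27$ curves $4E$. The last two kinds occur only for $n=0$, and the method of Lemma~\ref{typeIII} gives them multiplicities $\frac{21}2$ and $-\frac{35}2$. Indeed,
$$59049-52812=6237=-42\cdot54+28\cdot270+\tfrac{21}2\cdot135-\tfrac{35}2\cdot27.$$

\end{document}
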